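\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Nt}{Nt}
\newcommand{\oplike}[1]{$#1^{\mathrm{op}}$-like}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcI}{\mathcal I}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcV}{\mathcal V}

\begin{document}

\title{Noetherian types of squares, dense subspaces, and dyadic compacta}
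\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Noetherian type $\Nt(X)$ of a space $X$ is the least infinite $\kappa$ such that, for some base of $X$, no nonempty open set lies in $\kappa$ basic sets. We construct a zero-dimensional first countable space $X$ with $\Nt(X^2)=\omega<\Nt(X)$ that is also dense in a zero-dimensional space of Noetherian type $\omega$. This solves two problems of Balogh, Bennett, Burke, Gruenhage, Lutzer, and Mashburn. Both problems have the opposite answer for regular Lindel\"of spaces, and the Noetherian type of a compactum is attained inside every base. However, two compacta of arbitrarily large Noetherian type can have a product of Noetherian type $\omega$. We also determine which cardinals are Noetherian types of dyadic compacta, answering questions of Milovich. All results are theorems of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

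A problem of Balogh, Bennett, Burke, Gruenhage, Lutzer, and Mashburn~\cite{oif} asks whether a space must have an open-in-finite base whenever its square has one. A base is \emph{open-in-finite} if each nonempty open set is contained in only finitely many of its members. The same authors asked whether the existence of such a base passes from a regular space to its dense subspaces. (Our spaces are nonempty and Hausdorff. Undefined terms are as in Engelking~\cite{engelking} and Juh\'asz~\cite{juhasz}. The weight $w$, the character $\chi$, and the $\pi$-character $\pi\chi$ take only infinite values.) Both problems concern the least value of a cardinal function due to Peregudov~\cite{peregudov}.

\begin{definition}
Given an infinite cardinal $\kappa$, call a family of open subsets of $X$ \emph{\oplike{\kappa}} if every nonempty open subset of $X$ is contained in fewer than $\kappa$ of its members. The \emph{Noetherian type} $\Nt(X)$ is the least such $\kappa$ for which some base of $X$ is \oplike{\kappa}.
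\end{definition}

For bases of nonempty sets, this agrees with the order-theoretic definition used by Milovich~\cite{milovich}, who studied Noetherian type as an analog of cellularity in connection with van Douwen's Problem on homogeneous compacta.

Taking products of basic sets shows that $\Nt(X\times Y)\leq\Nt(X)\Nt(Y)$. Malykhin~\cite{malykhin} showed that the inequality can be strict, and Kojman, Milovich, and Spadaro~\cite{kms} found spaces with $\Nt(X\times Y)<\min\{\Nt(X),\Nt(Y)\}$. Their example relies on two distinct factors and leaves the problem of squares open. In Section~\ref{SECsquare}, we solve both problems from~\cite{oif} with one construction.

\begin{theorem}\label{THMexample}
There are a zero-dimensional first countable space $Y$ and a dense subspace $X$ of $Y$ such that $\Nt(X)=\omega_1$ and $\Nt(X^2)=\Nt(Y)=\omega$.
\end{theorem}

It was shown in~\cite{kms} that several special classes of compacta admit no such behavior. In Section~\ref{SECbases}, we remove the additional hypotheses, and we weaken compactness as well.

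\begin{theorem}\label{THMlindelof}
Suppose $X$ is a regular Lindel\"of space.
\begin{enumerate}
\item $\Nt(X^n)=\Nt(X)$ whenever $0<n<\omega$.
\item $\Nt(D)\leq\Nt(X)$ for every dense $D\subseteq X$.
\item If $X$ is compact, then every base of $X$ includes an \oplike{\Nt(X)} base.
\end{enumerate}
\end{theorem}

Compactness gives no such control over products of distinct spaces. Section~\ref{SECproducts} proves a compact version of the example in~\cite{kms}, with an arbitrarily large drop.

\begin{theorem}\label{THMpair}
For every infinite cardinal $\kappa$, there are zero-dimensional compacta $X_0$ and $X_1$ such that $\Nt(X_0),\Nt(X_1)>\kappa$ and $\Nt(X_0\times X_1)=\omega$.
\end{theorem}

Section~\ref{SECdyadic} concerns dyadic compacta. Milovich~\cite{milovich} proved that a dyadic compactum $X$ has Noetherian type $\omega$ if $\pi\chi(p,X)=w(X)$ for all $p$, and hence if $X$ is homogeneous. He asked whether it suffices that $\pi\chi(p,X)=\chi(p,X)$ for all $p$. The case $\lambda=\omega$ of the next theorem shows that it does.

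\begin{theorem}\label{THMdyadic}
Suppose $X$ is a dyadic compactum. Set
\[
\lambda=\sup\bigl(\{\omega\}\cup\{\chi(p,X):p\in X\text{ and }\pi\chi(p,X)<\chi(p,X)\}\bigr).
\]
Then $\lambda\leq\Nt(X)\leq\lambda^+$. If $\cf\lambda=\omega$, then $\Nt(X)=\lambda$. If $\lambda$ is regular and uncountable, then $\Nt(X)=\lambda^+$.
\end{theorem}

Milovich also realized every cardinal listed in the following corollary as the Noetherian type of a dyadic compactum, and he excluded $\omega_1$. He asked about the remaining cardinals, namely the weakly inaccessible ones and the successors of singular cardinals of countable cofinality. Theorem~\ref{THMdyadic} excludes them all.

\begin{corollary}
The Noetherian types of dyadic compacta are exactly $\omega$, the singular cardinals, and the successors of cardinals of uncountable cofinality.
\end{corollary}

\section{Squares and dense subspaces}\label{SECsquare}

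We begin with a way of thinning out a base. It is a variant of the device behind Malykhin's theorem on products~\cite{malykhin}.

\begin{lemma}\label{LEMcut}
Suppose $\bigcup_{k<\omega}\mcB_k$ is a base of a space $Z$ and each $\mcB_k$ is \oplike{\kappa}. For each $k<\omega$, suppose $\mcU_k$ is a finite family of open sets covering the nonisolated points of $Z$. If each nonempty open set is contained in a member of $\mcU_k$ for only finitely many $k$, then $\Nt(Z)\leq\kappa$.
\end{lemma}
\begin{proof}
The sets $B\cap U$, where $k<\omega$, $B\in\mcB_k$, and $U\in\mcU_k$, form a base together with the singletons of isolated points. A nonempty open set is contained in such an intersection for only finitely many $k$, and in fewer than $\kappa$ of them for each $k$.
\end{proof}

The construction exploits the following asymmetry. Every partition of $\omega_1$ into countably many pieces has an uncountable piece, but the relation $<$ is not constant on any product of two uncountable subsets of $\omega_1$.

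Set $\Gamma=\omega\times\omega_1$, $T=\Gamma^{<\omega}$, and $P=\Gamma^\omega$. Given $u\in T\cup P$ and $k\in\dom u$, let $u^*(k)$ denote the second coordinate of $u(k)$. For each $\beta<\omega_1$, fix an injection $e_\beta\colon\beta\to\omega$.

\begin{definition}
Let $t\in T$. The only \emph{fan} of height $0$ over $t$ is $\{t\}$. A fan of height $h+1$ over $t$ is a set $\bigcup_{a\in A}L_a$ where $A\subseteq\Gamma$ is uncountable and each $L_a$ is a fan of height $h$ over $t\cat a$.

Given a fan $L$ over $t$, set $L^+=L\cup\{t\}$ and declare the points of $L$ isolated in $L^+$. If $L$ has positive height, then fix $\la v_n\ra_{n<\omega}\in L^\omega$ such that the terms $v_n(|t|)$ are distinct, and give $t$ the basic neighborhoods $\{t\}\cup\{v_n:n\geq m\}$ for $m<\omega$.
\end{definition}

Suppose $L$ is a fan of height $h$ over $t$. Its members are extensions of $t$ of length $|t|+h$. If $|t|\leq k<|t|+h$, then $\{v^*(k):v\in L\}$ is unbounded in $\omega_1$. The space $L^+$ is zero-dimensional and metrizable, $L$ is dense in it, and $\{v\in L^+:u\subseteq v\}$ is clopen for every $u\in T$.

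\begin{definition}\label{DEFblock}
A \emph{block} is a tuple $b=\la s,\la\alpha_j,h_j,L_j\ra_{j<\omega}\ra$ satisfying the following.
\begin{enumerate}
\item $s\in T$ and $\alpha_0<\alpha_1<\cdots<\omega_1$.
\item $L_j$ is a fan of height $h_j$ over $s\cat\la j,\alpha_j\ra$.
\item\label{enumheight} $e_{\alpha_j}(\alpha_i)\geq\max\{h_i,h_j\}$ for all $i<j<\omega$.
\end{enumerate}
Give $Y_b=\{b\}\times\prod_{j<\omega}L_j^+\times2^\omega$ the product topology. Let $X_b$ be its dense subspace $\{b\}\times\prod_{j<\omega}L_j\times2^\omega$. Set $Y=P\cup\bigcup_bY_b$ and $X=P\cup\bigcup_bX_b$, where the unions are disjoint. For each $u\in T$, set
\[
U_u=\{x\in P:u\subseteq x\}\cup\{\la b,d,z\ra\in Y\setminus P:u\subseteq d_j\text{ for some }j<\omega\}.
\]
Let the sets $U_u$ and the open subsets of the spaces $Y_b$ generate the topology of $Y$.
\end{definition}

Whenever a block $b$ is under discussion, $s$, $\alpha_j$, $h_j$, and $L_j$ denote its components.

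\begin{lemma}\label{LEMspace}
The space $Y$ is Hausdorff, zero-dimensional, and first countable, and it has a $\sigma$-disjoint base. Each $Y_b$ is a clopen subspace, and $\bigcup_bX_b$ is dense in $Y$.
\end{lemma}
\begin{proof}
If $u\subseteq s$, then $Y_b\subseteq U_u$. Otherwise, $u\subseteq d_j$ implies $s\cat\la j,\alpha_j\ra\subseteq u$, so at most one $j$ is relevant to $U_u\cap Y_b$. In both cases, $U_u\cap Y_b$ is clopen in $Y_b$. Also, $u\subseteq v$ implies $U_v\subseteq U_u$. Hence, each $Y_b$ is an open subspace with its original topology, and $\{U_{x\rest n}:n<\omega\}$ is a local base at each $x\in P$.

Suppose $x\in P$, $n>|s|$, and $U_{x\rest n}$ meets $Y_b$. Then $x(|s|)=\la j,\alpha_j\ra$ for some $j$, and $n\leq|s|+1+h_j$. Thus, $U_{x\rest n}$ misses $Y_b$ for large $n$, so $Y_b$ is closed.

Next, suppose $u,v\in T$ are incomparable, first differing at position $m$, and $\la b,d,z\ra\in U_u\cap U_v$. Choose $i$ and $j$ such that $u\subseteq d_i$ and $v\subseteq d_j$. Then $i\neq j$, so
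\begin{equation}\label{EQsplit}
m=|s|,\qquad u(m)=\la i,\alpha_i\ra,\qquad v(m)=\la j,\alpha_j\ra,\qquad |v|\leq m+1+h_j.
\end{equation}
By condition~(\ref{enumheight}) of Definition~\ref{DEFblock}, this bounds $|v|$ in terms of $m$, $u(m)$, and $v(m)$ alone. Therefore, if $x\in P\setminus U_u$, then $U_{x\rest n}$ misses $U_u$ for large $n$. So $U_u$ is clopen. Thus, $Y$ has a base of clopen sets, and these separate points.

By \eqref{EQsplit}, if $u\neq v$ have the same length and the same sequence of first coordinates, then $U_u\cap U_v=\emptyset$. Hence, $\{U_u:u\in T\}$ is $\sigma$-disjoint. The open subspace $Y\setminus P$ is metrizable, so it has a $\sigma$-disjoint base too. Finally, $U_u$ includes $X_b$ for the block with $s=u$, $\alpha_j=j$, and $h_j=0$ for all $j$.
\end{proof}

\begin{lemma}\label{LEMlower}
$\Nt(X)=\omega_1$.
\end{lemma}
\begin{proof}
A $\sigma$-disjoint base is \oplike{\omega_1}. So, given a base $\mcC$ of $X$, it suffices to find a block $b$ such that $X_b$ is contained in infinitely many members of $\mcC$.

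Let $\mcC'$ be the set of $C\in\mcC$ that are contained in $U_t$ for some $t$ of length $1$. Say that $C$ \emph{absorbs} a fan $L$ if $U_u\cap X\subseteq C$ for all $u\in L$. Call $t\in T$ \emph{active} if some member of $\mcC'$ absorbs some fan over $t$.

The empty sequence is not active, because a set absorbing a fan over it contains points of $P$ with different first terms. On the other hand, every $x\in P$ has an active initial segment, because some member of $\mcC'$ includes $U_{x\rest n}\cap X$ for some $n$. Hence, there is an inactive $s\in T$ such that $s\cat a$ is active for all $a\in\Gamma$.

For each $a\in\Gamma$, choose $C_a\in\mcC'$ and a fan $L_a$ over $s\cat a$ that $C_a$ absorbs. The map $a\mapsto C_a$ is countable-to-one. Otherwise, one member of $\mcC'$ would absorb uncountably many $L_a$ of a common height, and their union would be a fan over $s$. For each $j<\omega$, choose $h_j<\omega$ and an uncountable $A_j\subseteq\omega_1$ such that $L_{\la j,\alpha\ra}$ has height $h_j$ for all $\alpha\in A_j$.

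We now choose $\alpha_i\in A_i$ by recursion on $i$, shrinking the later sets $A_j$ as we go. At stage $i$, call $\alpha<\omega_1$ \emph{bad} for $j>i$ if $e_\beta(\alpha)<\max\{h_i,h_j\}$ for all but countably many $\beta\in A_j\setminus(\alpha+1)$. Since every $e_\beta$ is injective and $A_j$ is uncountable, at most $\max\{h_i,h_j\}$ ordinals are bad for $j$. Choose $\alpha_i\in A_i$ that is bad for no $j>i$. For each $j>i$, replace $A_j$ by its uncountable subset
\[
\bigl\{\beta\in A_j:\beta>\alpha_i,\ \ e_\beta(\alpha_i)\geq\max\{h_i,h_j\},\ \ C_{\la j,\beta\ra}\neq C_{\la i,\alpha_i\ra}\bigr\}.
\]

Then $b=\la s,\la\alpha_j,h_j,L_{\la j,\alpha_j\ra}\ra_{j<\omega}\ra$ is a block and the sets $C_{\la j,\alpha_j\ra}$ are distinct. If $\la b,d,z\ra\in X_b$ and $j<\omega$, then $d_j\in L_{\la j,\alpha_j\ra}$; hence, $\la b,d,z\ra\in U_{d_j}\cap X\subseteq C_{\la j,\alpha_j\ra}$.
\end{proof}

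\begin{lemma}\label{LEMupper}
$\Nt(Y)=\Nt(X^2)=\omega$.
\end{lemma}
\begin{proof}
Both spaces have $\sigma$-disjoint bases. In each space, we will find for every $k<\omega$ two sets with disjoint closures such that every nonempty open set meets both of them for all large $k$. We may then apply Lemma~\ref{LEMcut}, with $\mcU_k$ consisting of the complements of the two closures.

Define a \emph{box} to be a subset of some $Y_b$ obtained by choosing $n<\omega$ and prescribing $z\rest n$ and values $d_j\in L_j$ for $j<n$. Every nonempty open subset of $Y$ includes a box. Call $k$ \emph{late} for this box if $k\geq n$, $k>|s|$, and $k\geq|d_j|$ for all $j<n$. All but finitely many $k$ are late.

First consider $Y$. For each $i<2$, set
\[
E_k^i=\{\la b,d,z\ra\in Y\setminus P:z(k)=i\text{ and }|d_j|\leq k\text{ for all }j<\omega\}.
\]
Each point of $Y\setminus P$ has a neighborhood on which $z(k)$ is constant, and if $x\in P$, then $U_{x\rest(k+1)}$ misses $E_k^0\cup E_k^1$. Hence, $E_k^0$ and $E_k^1$ have disjoint closures. If $k$ is late for a box, then we obtain a point of the box in $E_k^i$ by taking $z(k)=i$ and $d_j=s\cat\la j,\alpha_j\ra$ for all $j\geq n$.

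Now consider $X^2$. Given $q=\la b,d,z\ra\in X\setminus P$, set $z_q=z$ and
\[
A_k(q)=\{d_j^*(k):j<\omega\text{ and }k<|d_j|\}.
\]
This is a countable, possibly empty, subset of $\omega_1$. Write $A<A'$ if every member of $A$ is less than every member of $A'$. Set
\begin{align*}
F_k^0&=\{\la q,r\ra\in(X\setminus P)^2:z_q(k)=z_r(k)=0\text{ and }A_k(q)<A_k(r)\},\\
F_k^1&=\{\la q,r\ra\in(X\setminus P)^2:z_q(k)=z_r(k)=1\text{ and }A_k(r)<A_k(q)\}.
\end{align*}

A pair with a coordinate outside $P$ has a neighborhood missing one of these sets, because $q\mapsto z_q(k)$ is locally constant on the open set $X\setminus P$. Suppose $x,y\in P$. If $q,r\in X\setminus P$ and $\la q,r\ra\in U_{x\rest(k+1)}\times U_{y\rest(k+1)}$, then $x^*(k)\in A_k(q)$ and $y^*(k)\in A_k(r)$. Hence, this neighborhood of $\la x,y\ra$ misses $F_k^0$ if $x^*(k)\geq y^*(k)$, and it misses $F_k^1$ otherwise. Thus, $F_k^0$ and $F_k^1$ have disjoint closures.

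Suppose $k$ is late for a box $Q$. The prescribed coordinates contribute nothing to $A_k(q)$ for $q\in Q\cap X$. For each other $j$, either the members of $L_j$ have length at most $k$, or $\{v^*(k):v\in L_j\}$ is unbounded in $\omega_1$. Therefore, for all $\gamma<\omega_1$ and $i<2$, some $q\in Q\cap X$ satisfies $z_q(k)=i$ and $A_k(q)\cap\gamma=\emptyset$.

Finally, suppose $k$ is late for boxes $Q$ and $R$. Choose $q\in Q\cap X$ with $z_q(k)=0$. Since $A_k(q)$ is bounded, we may then choose $r\in R\cap X$ with $\la q,r\ra\in F_k^0$. Choosing $r$ first shows that $Q\times R$ also meets $F_k^1$.
\end{proof}

Lemmas~\ref{LEMspace}, \ref{LEMlower}, and~\ref{LEMupper} prove Theorem~\ref{THMexample}.

\begin{remark}
No first countable space exhibits a larger drop. Let $\mcB$ be an \oplike{\omega} base of $Z^2$, and let $\{W_m:m<\omega\}$ be a local base at some point of $Z$. The sets $\bigcup\{U:U\text{ is open and }U\times W_m\subseteq B\}$, for $B\in\mcB$ and $m<\omega$, form an \oplike{\omega_1} base of $Z$.
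\end{remark}

\begin{question}
Is there a regular space $Z$ with $\Nt(Z^2)=\omega$ and $\Nt(Z)>\omega_1$?
\end{question}

\section{Subsets of bases}\label{SECbases}

Theorem~\ref{THMlindelof} follows from a selection principle. Milovich~\cite[Section 3]{milovich} extracted bases from bases by always choosing neighborhoods that had not been used before; this is possible when every point has character $w(X)$. We show that a point whose supply of unused neighborhoods has run out needs no further attention. The induction that arranges this, in which finitely many closed-off sets are carried along, goes back to Davies~\cite{davies}.

\begin{lemma}\label{LEMselect}
Suppose $X$ is a regular Lindel\"of space. For each $i\in I$, let $\mcU_i$ be a family of open sets with union $U_i$, and suppose $\{U_i:i\in I\}$ is a base of $X$. Then there are families $\mcV_i$ such that
\[
\mcV=\bigcup_{i\in I}\mcV_i\cup\{\{p\}:p\text{ is isolated in }X\}
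\]
is a base of $X$ and the following holds.
\begin{enumerate}
\item[(a)] Each $\mcV_i$ is a point-finite family of regular open sets, each of which is contained in a member of $\mcU_i$.
\end{enumerate}
If $X$ is compact, then we may have the following in place of \textup{(a)}.
\begin{enumerate}
\item[(b)] Each $\mcV_i$ is a finite subset of $\mcU_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with every $\mcV_i$ empty. We will enlarge these families while maintaining (a) or (b), and $\mcV$ will always refer to their current values. Call $G\subseteq I$ \emph{finished} if, for all $i,j\in G$ with $\cl{U_i}\subseteq U_j$, the members of $\mcV$ contained in $U_j$ cover $U_i$. Finished sets stay finished, and the union of a chain of finished sets is finished. We will use the following fact.
\begin{enumerate}
\item[$(*)$] Suppose $F$ is the union of a finite set and finitely many finished sets. If $\{U_i:i\in F\}$ includes a local base at $p$, then so does $\mcV$.
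\end{enumerate}
Indeed, one of the finitely many pieces of $F$ must index a local base at $p$. If that piece is finite, then $p$ is isolated. If it is finished, then every neighborhood of $p$ includes some $U_j$ such that $p\in U_i\subseteq\cl{U_i}\subseteq U_j$ with $i$ and $j$ in that piece, by regularity.

It suffices to prove the following claim, for then we may take $F=\emptyset$ and $J=I$ and apply $(*)$.

\smallskip
\noindent\emph{Claim. Suppose $F$ is a finite union of finished sets and $J\subseteq I$. Then there is $G\supseteq J$ with $|G|\leq|J|+\omega$ that can be made finished by enlarging only families $\mcV_k$ with $k\in G\setminus F$.}
\smallskip

We use induction on $|J|$. Suppose $J$ is countable. We build $G$ in $\omega$ steps, starting with $J$ and adding countably many indices per step. At each step, we \emph{retire} at most one index and \emph{treat} at most one pair. By bookkeeping, every member of $G$ is eventually retired, and every pair $\la i,j\ra\in G^2$ with $\cl{U_i}\subseteq U_j$ is eventually treated.

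To treat $\la i,j\ra$, let $E$ be the finite set of indices retired so far, and consider $p\in\cl{U_i}$. If $\mcV$ includes a local base at $p$, then choose $V_p\in\mcV$ with $p\in V_p\subseteq U_j$. Otherwise, $(*)$ gives $k(p)\notin F\cup E$ such that $p\in U_{k(p)}\subseteq U_j$. In this case, choose $V_p\in\mcU_{k(p)}$ containing $p$, and call $p$ \emph{new}.

For (b), choose finitely many $V_p$ covering $\cl{U_i}$. For each new $p$ involved, add $V_p$ to $\mcV_{k(p)}$ and add $k(p)$ to $G$.

For (a), recall that $X$ is paracompact. By regularity, $\cl{U_i}$ is covered by a locally finite family of open sets whose closures refine $\{V_p:p\in\cl{U_i}\}$. This family is countable because $X$ is Lindel\"of. Replace each member by the interior of its closure. For each resulting set $W$, choose $p$ with $W\subseteq V_p$. If $p$ is new, then add $W$ to $\mcV_{k(p)}$ and add $k(p)$ to $G$.

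In either case, $U_i$ is now covered by members of $\mcV$ contained in $U_j$. No $\mcV_k$ changes after $k$ is retired, so each $\mcV_k$ changes only finitely often. Hence, (a) or (b) is maintained, and $G$ is finished.

Now suppose $J=\{j_\alpha:\alpha<\rho\}$ where $\rho=|J|>\omega$. Construct a continuous increasing chain $\la G_\alpha\ra_{\alpha\leq\rho}$ of finished sets such that $G_0=\emptyset$ and $|G_\alpha|\leq|\alpha|+\omega$. To obtain $G_{\alpha+1}$, apply the induction hypothesis with $F\cup G_\alpha$ in place of $F$ and $G_\alpha\cup\{j_\alpha\}$ in place of $J$. This changes only families indexed by $G_{\alpha+1}\setminus(F\cup G_\alpha)$. Thus, each $\mcV_k$ changes for at most one $\alpha$, so (a) or (b) persists at limits. Set $G=G_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMlindelof}]
Set $\kappa=\Nt(X^n)$ and let $\mcB$ be a \oplike{\kappa} base of $X^n$. For each $B\in\mcB$, let $\mcU_B$ be the set of open $U\subseteq X$ satisfying $U^n\subseteq B$. Then $\bigcup\mcU_B=\{x\in X:\la x,\ldots,x\ra\in B\}$, and these sets form a base of $X$. Let $\mcV$ be as in Lemma~\ref{LEMselect}(a). If a nonempty open $W$ is contained in a member of $\mcV_B$, then $W^n\subseteq B$. This happens for fewer than $\kappa$ sets $B$, and each $\mcV_B$ is point-finite. Hence, $\mcV$ is \oplike{\kappa}. Since $\Nt(X^n)\leq\Nt(X)$ holds for all spaces, (1) follows.

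The members of $\mcV$ are regular open. So, if $D$ is dense, $W$ is open, and $W\cap D\subseteq V\in\mcV$, then $W\subseteq V$. Hence, $\{V\cap D:V\in\mcV\}$ is a \oplike{\kappa} base of $D$, which proves (2).

For (3), let $\mcA$ be a base of $X$, take $n=1$, and set $\mcU_B=\{A\in\mcA:A\subseteq B\}$ instead. The base given by Lemma~\ref{LEMselect}(b) is \oplike{\kappa} as before. It is a subset of $\mcA$ because every base contains the singletons of isolated points.
\end{proof}

\begin{question}
Does $\Nt(Z^2)=\Nt(Z)$ hold for every paracompact $Z$?
\end{question}

\section{Products of compacta}\label{SECproducts}

The example in~\cite{kms} comes from two directed sets whose product has larger Tukey type than either factor, a phenomenon studied by Todor\v cevi\'c~\cite{todorcevic}. We follow that plan, but obtain the directed sets from homogeneous sets of a coloring, as Galvin~\cite{galvin} did for chain conditions. We need two partition theorems.

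The first is due to Shelah~\cite{shelah}. If $\nu$ is regular and $\lambda=\nu^{++}$, then there is $c\colon[\lambda]^2\to2$ with the following property. For each $i<2$, among any $\lambda$ pairwise disjoint nonempty subsets of $\lambda$ of a common size less than $\nu$, there are two, $a$ and $b$, such that $c(\{\alpha,\beta\})=i$ for all $\alpha\in a$ and $\beta\in b$. The second is due to Erd\H os and Rado (see~\cite{ehmr}): if $\kappa$ and $\rho$ are infinite and $\rho^\kappa=\rho$, then $\rho^+\to(\rho^+,\kappa^+)^2$.

\begin{lemma}\label{LEMideals}
For every infinite $\kappa$, there are a regular $\lambda=\lambda^\kappa$ and ideals $\mcI_0,\mcI_1\subseteq[\lambda]^{\leq\kappa}$ satisfying the following.
\begin{enumerate}
\item $\mcI_0\cap\mcI_1=[\lambda]^{<\omega}$.
\item If $i<2$ and $\la A_\xi\ra_{\xi<\lambda}\in\mcI_i^\lambda$, then $\bigcup_{\xi\in H}A_\xi\in\mcI_i$ for some $H\in[\lambda]^\kappa$.
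\end{enumerate}
\end{lemma}
\begin{proof}
Set $\nu=(2^\kappa)^+$, $\rho=\nu^+$, and $\lambda=\rho^+$. Then $\rho^\kappa=\rho$ and $\lambda^\kappa=\lambda$. Let $c$ be as in Shelah's theorem. Let $\mcI_i$ consist of the sets in $[\lambda]^{\leq\kappa}$ that are finite unions of $i$-homogeneous sets. A $0$-homogeneous set and a $1$-homogeneous set share at most one point, so (1) holds.

For (2), we may assume the sets $A_\xi$ are distinct and, since $\rho^\kappa=\rho$, that they form a $\Delta$-system with root $R$. We may also assume the sets $A_\xi\setminus R$ are nonempty, have a common size, and are of the form $\bigcup_{m<n}A_{\xi,m}$ with $n$ fixed and each $A_{\xi,m}$ $i$-homogeneous.

Call $\{\xi,\eta\}\in[\lambda]^2$ \emph{good} if $c$ is constantly $i$ between $A_\xi\setminus R$ and $A_\eta\setminus R$. Every set of size $\lambda$ contains a good pair. By the Erd\H os--Rado theorem, there is $H\in[\lambda]^\kappa$ all of whose pairs are good. Then $\bigcup_{\xi\in H}A_{\xi,m}$ is $i$-homogeneous for each $m<n$, and $R\in\mcI_i$. Hence, $\bigcup_{\xi\in H}A_\xi\in\mcI_i$.
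\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMpair}]
Let $\lambda$, $\mcI_0$, and $\mcI_1$ be as in Lemma~\ref{LEMideals}, and fix $i<2$. Let $K_i$ be the set of downward closed subfamilies of $\mcI_i$, regarded as a closed subspace of $2^{\mcI_i}$. Let $X_i$ be the one-point compactification of $(K_i\setminus\{\mcI_i\})\times2^\lambda$, with added point $\infty$. It is a zero-dimensional compactum of weight $\lambda$. The sets
\[
N^i_A=\{\infty\}\cup\{\la x,z\ra\in X_i\setminus\{\infty\}:A\in x\},\qquad A\in\mcI_i,
\]
form a clopen local base at $\infty$. Taking $x=\mcP(A)$ shows that $\infty$ is not isolated and that $N^i_A\subseteq N^i_B$ if and only if $B\subseteq A$.

Fewer than $\lambda$ members of $\mcI_i$ cannot cover $\lambda$, so $\chi(\infty,X_i)=\lambda$. Hence, every base of $X_i$ contains $\lambda$ neighborhoods of $\infty$. By Lemma~\ref{LEMideals}(2), $\kappa$ of these include a common $N^i_A$. Thus, $\Nt(X_i)>\kappa$.

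Suppose $W\subseteq X_i$ is nonempty and open, and choose $\la x,z\ra\in W\setminus\{\infty\}$. Basic neighborhoods of $x$ mention only finitely many members of $x$. So we may assume $x=\bigcup_{A\in\mcF}\mcP(A)$ for a finite $\mcF\subseteq\mcI_i$. Set $E_i(W)=\bigcup\mcF$. Then $E_i(W)\in\mcI_i$, and $W\subseteq N^i_A$ implies $A\subseteq E_i(W)$.

Let $\la A_\alpha,B_\alpha\ra_{\alpha<\lambda}$ enumerate $\mcI_0\times\mcI_1$. The sets $N^0_{A_\alpha\cup\{\alpha\}}\times N^1_{B_\alpha\cup\{\alpha\}}$ form a local base at $\la\infty,\infty\ra$. If the $\alpha$th of them includes a nonempty open rectangle $W_0\times W_1$, then $\alpha$ belongs to the finite set $E_0(W_0)\cap E_1(W_1)$. Hence, this local base is \oplike{\omega}.

The rest of $X_0\times X_1$ is the union of two open sets, each of the form $Z\times2^\lambda$ with $w(Z)\leq\lambda$. Each of these has an \oplike{\omega} base by Malykhin's argument. Namely, enumerate a base as $\la O_\alpha\ra_{\alpha<\lambda}$ and split each $O_\alpha$ in two according to the $\alpha$th coordinate of $2^\lambda$. The union of our three \oplike{\omega} families is an \oplike{\omega} base of $X_0\times X_1$.
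\end{proof}

\section{Dyadic compacta}\label{SECdyadic}

Throughout this section, $h\colon2^\Lambda\to X$ is a continuous surjection onto a compactum. Given a finite partial function $\sigma$ from $\Lambda$ to $2$, set $K_\sigma=h[\{x\in2^\Lambda:\sigma\subseteq x\}]$. Fix a sufficiently large regular $\theta$. By a \emph{model}, we mean an elementary submodel of $H_\theta$ containing $h$, $X$, and the topology of $X$. We use the following two observations repeatedly.
\begin{enumerate}
\item[(i)] Every nonempty open set $W$ includes some $K_\sigma$ with nonempty interior.
\item[(ii)] If $N$ is a model, $B\in N$ is a cozero subset of $X$, and $K_\sigma\subseteq B$, then $K_{\sigma\rest N}\subseteq B$.
\end{enumerate}
For (i), cover the closure of a smaller nonempty open set by finitely many sets $K_\sigma\subseteq W$. For (ii), note that $h^{-1}B$ depends on countably many coordinates, and these can be taken in $N$ by elementarity.

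The next lemma is closely related to Efimov's results~\cite{efimov} on points of small character in dyadic compacta.

\begin{lemma}\label{LEMlocal}
Suppose $\nu$ is an uncountable cardinal, $N$ is a model, and every element of $N$ of size less than $\nu$ is a subset of $N$. Then $N$ includes a local base at every $p\in X$ with $\chi(p,X)<\nu$.
\end{lemma}
\begin{proof}
The fiber $h^{-1}\{p\}$ is an intersection of $\chi(p,X)$ clopen sets, so it depends only on a set $E$ of fewer than $\nu$ coordinates. Let us show that it depends only on $\Lambda\cap N$. Suppose $x\rest N=y\rest N$ and $h(x)=p\neq h(y)$. Choose a finite $a\subseteq\Lambda$ such that $K_{x\rest a}\cap K_{y\rest a}=\emptyset$, and set $r=a\cap N$. Then $x\rest r\in N$ and $r\neq a$.

Consider the pairs $\la\sigma,\tau\ra$ of proper extensions of $x\rest r$ with a common finite domain and with $K_\sigma\cap K_\tau=\emptyset$. Choose in $N$ a maximal family $\mcF$ of such pairs for which the sets $\dom\sigma\setminus r$ are pairwise disjoint. If $|\mcF|<\nu$, then $\mcF\subseteq N$, and we could add $\la x\rest a,y\rest a\ra$ to $\mcF$. Hence, $|\mcF|\geq\nu$, and some $\la\sigma,\tau\ra\in\mcF$ has $\dom\sigma\setminus r$ disjoint from $E$. Changing $x$ on this set to agree with $\sigma$, or with $\tau$, keeps it in the fiber. Thus, $p\in K_\sigma\cap K_\tau$, a contradiction.

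Now let $O$ be an open neighborhood of $p$. By compactness, there is a clopen $G$, depending on finitely many coordinates in $N$, such that $h^{-1}\{p\}\subseteq G\subseteq h^{-1}O$. Then $X\setminus h[2^\Lambda\setminus G]$ is an open neighborhood of $p$ that is contained in $O$ and belongs to $N$.
\end{proof}

Given a regular uncountable $\mu$, a \emph{$\mu$-approximation sequence} is a sequence $\la M_\alpha\ra_{\alpha<\eta}$ of models such that $\mu,\la M_\beta\ra_{\beta<\alpha}\in M_\alpha$ and $|M_\alpha|\subseteq M_\alpha\cap\mu\in\mu$ for all $\alpha<\eta$. Extending a technique of Jackson and Mauldin~\cite{jackson}, Milovich~\cite[Section 3]{milovich} proved that, for such a sequence, each $\bigcup_{\beta<\alpha}M_\beta$ is a union of finitely many models $N$ satisfying $|N|\subseteq N$. The definition of $\mcB_\alpha$ below is also adapted from~\cite{milovich}. The new ingredient is Lemma~\ref{LEMlocal}, which takes care of the points that $\mcB_\alpha$ may fail to cover.

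\begin{lemma}\label{LEMlayers}
Suppose $\mu$ is regular and uncountable, and every $p\in X$ satisfies $\chi(p,X)<\mu$ or $\pi\chi(p,X)=\chi(p,X)$. Then $X$ has a base $\bigcup_{\alpha<\eta}\mcB_\alpha$ such that $|\mcB_\alpha|<\mu$ for all $\alpha$, and each nonempty open set is contained in a member of $\mcB_\alpha$ for only finitely many $\alpha$.
\end{lemma}
\begin{proof}
Choose a $\mu$-approximation sequence $\la M_\alpha\ra_{\alpha<\eta}$ such that every pair of open subsets of $X$ belongs to some $M_\alpha$. Set $R_\alpha=\bigcup_{\beta<\alpha}M_\beta$. Call a cozero set \emph{$\alpha$-thin} if it includes no nonempty open set belonging to $R_\alpha$. Let $\mcB_\alpha$ be the set of $\alpha$-thin cozero sets in $M_\alpha$.

To see that we have a base, we prove the following by induction on $\alpha$. If $V,O\in M_\alpha$ are open and $\cl V\subseteq O$, then $\cl V$ is covered by members of $\bigcup_{\beta\leq\alpha}\mcB_\beta$ contained in $O$.

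Let $p\in\cl V$. If $R_\alpha$ includes no local $\pi$-base at $p$, then $p$ has an $\alpha$-thin neighborhood contained in $O$. Suppose instead that $R_\alpha$ includes a local $\pi$-base at $p$. Then $\alpha>0$. Moreover, one of the finitely many models $N$ composing $R_\alpha$ includes a local $\pi$-base at $p$, so $\pi\chi(p,X)\leq|N|$. If $\chi(p,X)<\mu$, then apply Lemma~\ref{LEMlocal} to $M_0$ with $\nu=\mu$. Otherwise, $\chi(p,X)\leq|N|$; apply it to $N$ with $\nu=|N|^+$.

In both cases, a single model contained in $R_\alpha$ includes a local base at $p$. Choose open sets $V'$ and $O'$ in that model such that $p\in V'\subseteq\cl{V'}\subseteq O'\subseteq O$. Then $\la V',O'\ra\in M_\beta$ for some $\beta<\alpha$. By the induction hypothesis, $p$ has a neighborhood in $\bigcup_{\beta<\alpha}\mcB_\beta$ contained in $O$.

By compactness, $\cl V$ has a finite cover by subsets of $O$, each of which is $\alpha$-thin or belongs to $\bigcup_{\beta<\alpha}\mcB_\beta$. Since $\la M_\beta\ra_{\beta<\alpha}\in M_\alpha$, there is such a cover in $M_\alpha$. All its members belong to $\bigcup_{\beta\leq\alpha}\mcB_\beta$, which completes the induction.

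Finally, let $W$ be nonempty and open, and choose $\sigma$ as in (i). Suppose $W\subseteq B\in\mcB_\alpha$, and set $\tau=\sigma\rest M_\alpha$. Then $\tau\in M_\alpha$, and $K_\tau\subseteq B$ by (ii). If $\tau$ were in $R_\alpha$, then so would be the nonempty interior of $K_\tau$, contradicting that $B$ is $\alpha$-thin. Thus, $\alpha$ is the least index for which $\tau\in M_\alpha$. As $\sigma$ has finitely many subsets, there are only finitely many such $\alpha$.
\end{proof}

\begin{lemma}\label{LEMcovers}
There are finite open families $\mcU_k$, for $k<\omega$, each covering the nonisolated points of $X$, such that each nonempty open set is contained in a member of $\mcU_k$ for only finitely many $k$.
\end{lemma}
\begin{proof}
Let $N$ be a countable model. List the finite cozero covers of $X$ that belong to $N$ in a sequence of length $\omega$. Since $X$ is ccc, we may also list its isolated points in a sequence of length at most $\omega$. Form $\mcU_k$ by taking a finite open cover refining the first $k$ covers and deleting the first $k$ isolated points from each of its members.

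Let $W$ be nonempty and open. The conclusion is clear if $W$ contains an isolated point. Otherwise, choose $\sigma$ as in (i). Then $K_\sigma$, and hence $K_{\sigma\rest N}$, has at least two points. By elementarity, $N$ contains a finite cozero cover of $X$ no member of which includes $K_{\sigma\rest N}$. By (ii), no member includes $W$. For all large $k$, the family $\mcU_k$ refines this cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMdyadic}]
Set $S=\{p\in X:\pi\chi(p,X)<\chi(p,X)\}$. The lower bounds come from an observation of Peregudov~\cite{peregudov}. Suppose $\nu$ is regular and $\pi\chi(p,X)<\nu\leq\chi(p,X)$. Every base contains $\nu$ neighborhoods of $p$, and $\nu$ of these include the same member of a smallest local $\pi$-base at $p$. Hence, $\Nt(X)>\nu$. It follows that $\Nt(X)\geq\chi(p,X)$ for all $p\in S$, with strict inequality when $\chi(p,X)$ is regular. In particular, $\Nt(X)\geq\lambda$.

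Lemma~\ref{LEMlayers} applies with $\mu=\lambda^+$. The resulting base $\bigcup_{\alpha<\eta}\mcB_\alpha$ witnesses that $\Nt(X)\leq\lambda^+$.

Suppose $\cf\lambda=\omega$. Write each $\mcB_\alpha$ as $\bigcup_{k<\omega}\mcB_{\alpha,k}$ with $|\mcB_{\alpha,k}|<\lambda$. For each $k$, the family $\bigcup_{\alpha<\eta}\mcB_{\alpha,k}$ is \oplike{\lambda}. By Lemmas~\ref{LEMcovers} and~\ref{LEMcut}, $\Nt(X)\leq\lambda$.

Suppose $\lambda$ is regular and uncountable. Choose a model $M$ such that $|M|<\lambda$ and $M\cap\lambda\in\lambda$. By Lemma~\ref{LEMlocal}, every point of character less than $\lambda$ has character at most $|M|$. Hence, the supremum defining $\lambda$ is attained by some $p\in S$, and $\Nt(X)>\lambda$.
\end{proof}

If $\lambda$ is singular of uncountable cofinality, then both values allowed by Theorem~\ref{THMdyadic} occur. Indeed, let $\rho<\lambda$ be infinite and join $2^\lambda$ and $2^\rho$ at one point. By~\cite[Section 3]{milovich}, the resulting space has Noetherian type $\lambda^+$ if $\rho<\cf\lambda$, and $\lambda$ otherwise.

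\begin{question}
In Theorem~\ref{THMdyadic}, suppose $\omega<\cf\lambda<\lambda$ and $\Nt(X)=\lambda^+$. Must some $p\in X$ satisfy $\pi\chi(p,X)<\cf\lambda$ and $\chi(p,X)=\lambda$?
\end{question}

\end{document}
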